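\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Gy}{\mathrm{Gy}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
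\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Hodge numbers for intrinsic mirrors]{Landau--Ginzburg Hodge numbers for intrinsic mirrors of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjectures of Katzarkov, Kontsevich, and Pantev on the Landau--Ginzburg Hodge numbers $f^{p,q}$ and $h^{p,q}$, in every dimension, for mirror pairs given by the intrinsic construction of Gross and Siebert. The construction may start either from the Landau--Ginzburg model or from a degeneration of the Fano manifold. We assume that its output is smooth.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry pairs a Fano manifold $X$ of dimension $n$ with a Landau--Ginzburg model $w\colon Y\to\Aff^1$. Its homological form is open in general, but it leaves traces in Hodge theory which can be studied on their own. Katzarkov, Kontsevich, and Pantev~\cite{KKP} attached three families of numbers $f^{p,q}$, $h^{p,q}$, $i^{p,q}$ to a tamely compactified model, and predicted that each of them is the rotated Hodge diamond of $X$. Lunts and Przyjalkowski~\cite{LP} showed that this fails for $i^{p,q}$ already when $X=\PP^2$. What remains is the prediction
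\begin{equation}\label{eq:KKP}
f^{p,q}(Y,w)=h^{p,q}(Y,w)=h^{p,n-q}(X).
\end{equation}

It was proved for del Pezzo surfaces in~\cite{LP} and for Fano threefolds, family by family, in~\cite{CP}. Harder~\cite{Ha} and Shamoto~\cite{Sh} related the first equality to a Hodge--Tate condition; see also~\cite{QZ}. In arbitrary dimension there are the results of Sabbah~\cite{Sa} on toric Fano manifolds and of Harder and Lee~\cite{HL} on Clarke mirror pairs. In the Calabi--Yau case Gross and Siebert~\cite{GS10} proved the exchange of Hodge numbers for a class of toric degenerations. All these proofs depend on explicit equations or on a combinatorial description of both sides.

A general theorem needs a general definition of a mirror. We use the intrinsic mirror of Gross and Siebert~\cite{GS19}, whose coordinate ring is defined by counting rational curves. It applies in both directions. A Landau--Ginzburg model with maximally degenerate fiber at infinity gives a projective variety $X$. A maximal degeneration of a Fano manifold with an anticanonical divisor gives a pair $(Y,w)$. We prove~\eqref{eq:KKP} in both situations, in every dimension, provided that the mirror is smooth (Theorem~\ref{theorem:main}). Nothing is assumed about the components of the degenerate fiber, and no count of non-constant curves has to be computed.

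The idea is as follows. The mirror lies in an affine space, with theta functions as coordinates. We complete the relative quantum cohomology of Tseng and You~\cite{TY} to a ring $\cQ$, which is a flat deformation of a ring built from the cohomology of all boundary strata. We show that $\cQ$ is the ring of functions on the conormal bundle of the mirror. In codimension one this is a local computation. It extends everywhere because Poincar\'e duality on the strata makes $\cQ$ Gorenstein. A Koszul complex of $\cQ$ then deforms Deligne's weight complex on one side into the polyvector fields on the other, and a connection with nilpotent residue keeps the cohomology from jumping.

This has symplectic models. The ring $\cQ$ is an algebraic counterpart of the deformed symplectic cohomology of~\cite{BSV} and~\cite{PoS}. Pomerleano~\cite{Po} used smoothness of an affine intrinsic mirror to control the wrapped Fukaya category. The closest result we know is Budur's theorem~\cite{Bu} that the loop cohomology of an affine log Calabi--Yau variety with smooth mirror is the algebra of polyvector fields on the mirror. It does not involve Hodge structures or proper potentials.

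\medskip

Section~\ref{section:definitions} contains the definitions, the conjectures, and the main theorem. In Section~\ref{section:quantum} we construct $\cQ$, and in Section~\ref{section:conormal} we identify it. Section~\ref{section:topology} compares its Koszul complexes with the topology of the boundary. The Hodge numbers are computed in Section~\ref{section:numbers}. Up to that point we work with the orbifold version of the mirror ring. In Section~\ref{section:end} we pass to the ring of Gross and Siebert and comment on the hypotheses.

\medskip

\textbf{Notation and conventions.} Cohomology has complex coefficients, and $n\geq2$. We write $h^{p,q}(X)=\dim H^p(X,\Omega^q_X)$. For a simple normal crossings divisor $D=D_1+\dots+D_k$ on $M$ we put $D_I=\bigcap_{i\in I}D_i$ and $D_\varnothing=M$. The standard basis of $\ZZ^k$ is $e_1,\dots,e_k$. For $s\in\ZZ^k$ we write $s=s^+-s^-$, where $s^\pm\geq0$ have disjoint supports. Odd classes obey the usual sign rule.

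\section{Compactified Landau--Ginzburg models and their mirrors}\label{section:definitions}

\begin{definition}
A \emph{tame compactification} of $(Y,w)$ is a smooth projective variety $Z$ with a flat morphism $f\colon Z\to\PP^1$ such that $D_Z=f^{-1}(\infty)$ is a reduced anticanonical divisor with simple normal crossings, $Y=Z\setminus D_Z$, and $w=f|_Y$.
\end{definition}

Thus $w$ is proper, as in the examples of~\cite{LP} and~\cite{CP}. We put $n=\dim Y$ and let $Y_b$ be a smooth fiber near infinity.

\subsection{The numbers $f^{p,q}(Y,w)$}
Let $\Omega^q_f\subset\Omega^q_Z(\log D_Z)$ be the sheaf of forms $\alpha$ for which $df\wedge\alpha$ is again logarithmic. One puts
$$f^{p,q}(Y,w)=\dim H^p(Z,\Omega^q_f).$$
Near $D_Z$ the sheaf $\Omega_f^q$ is the sum of $\frac{df}{f}\wedge\Omega_Z^{q-1}(\log D_Z)$ and $\Omega^q_Z(\log D_Z)(-D_Z)$. So there is an exact sequence
\begin{equation}\label{eq:adapted}
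0\to\Omega^q_f\to\Omega^q_Z(\log D_Z)\to\Omega^q_{Z/\PP^1}(\log D_Z)|_{D_Z}\to0,
\end{equation}
and the pairing $\Omega^q_f\otimes\Omega_f^{n-q}\to\omega_Z$ is perfect. Serre duality gives
\begin{equation}\label{eq:duality}
f^{p,q}(Y,w)=f^{n-p,n-q}(Y,w).
\end{equation}

\subsection{The numbers $h^{p,q}(Y,w)$}
The monodromy at infinity on $H^m(Y,Y_b)$ is unipotent. Let $N$ be its logarithm and let $W$ be the weight filtration of $N$ centered at $m$. One puts
$$h^{p,q}(Y,w)=\dim\gr^W_{2q}H^{p+q}(Y,Y_b).$$
This is the corrected definition of~\cite{LP}, with the center of $W$ moved. We need the following facts about the $\CC[u,\tau]$-modules
$$G^m=\mathbb H^m\bigl(Z,(\Omega_f^\bullet[u,\tau],\,u\,d+\tau\,df\wedge)\bigr).$$

\begin{theorem}[{\cite{ESY}, \cite{Mo}, \cite[Theorem 1.1 and \S3]{Sh}}]\label{theorem:known}
\begin{itemize}
\item[(i)] The modules $G^m$ are free. Restriction to $Y$ identifies $G^m[\tau^{-1}]$ with the hypercohomology of $(\Omega_Y^\bullet[u,\tau^{\pm1}],\,u\,d+\tau\,dw\wedge)$.
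\item[(ii)] The fiber of $G^m$ at $(u,\tau)=(1,0)$, filtered by the degree of forms, underlies the limit mixed Hodge structure $H^m(Y,Y_\infty)$. The latter fits into a long exact sequence with $H^\bullet(Y)$ and the limit $H^\bullet(Y_\infty)$ of $H^\bullet(Y_b)$.
\item[(iii)] The Gauss--Manin operator $u\tau\partial_\tau+\tau w$ preserves $G^m$. Its residue at $(1,0)$ is nilpotent and has the same Jordan form as $N$.
\item[(iv)] If $H^\bullet(Y,Y_\infty)$ is Hodge--Tate, then $f^{p,q}(Y,w)=h^{p,q}(Y,w)$.
\end{itemize}
\end{theorem}

\subsection{Conjectures}
Suppose that $(Y,w)$ is mirror to a Fano manifold $X$.

\begin{conjecture}[\cite{KKP}, \cite{LP}]\label{conj:1}
One has $f^{p,q}(Y,w)=h^{p,q}(Y,w)$.
\end{conjecture}

\begin{conjecture}[\cite{KKP}, \cite{LP}]\label{conj:2}
One has $f^{p,q}(Y,w)=h^{p,n-q}(X)$.
\end{conjecture}

Let $\kappa(Y,w)$ be the number of irreducible components of the reducible fibers of $w$, minus the number of these fibers. The next statement was proposed in~\cite{PSh} for toric Landau--Ginzburg models.

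\begin{conjecture}\label{conj:3}
If $n\geq3$, then $h^{1,n-1}(X)=\kappa(Y,w)$.
\end{conjecture}

\subsection{Intrinsic mirrors}\label{subsection:mirrors}
The input is a pair $(M,D)$ with a divisor $F$, of one of two kinds.
\begin{itemize}
\item[(A)] The variety $M=Z$ is a tame compactification of $(Y,w)$, and $D=F=D_Z$.
\item[(B)] Let $X$ be a Fano manifold with a smooth anticanonical divisor $S$. Let $g\colon M\to C$ be a projective morphism from a smooth variety to a smooth affine curve with a point $0$, and let $D_1\subset M$ be a prime divisor. We require that $(M,D_1)$ is smooth over $C\setminus\{0\}$ and has $(X,S)$ as a fiber. We put $F=g^*(0)$ and require that $D=D_1+F$ is a reduced anticanonical divisor with simple normal crossings which supports a $g$-ample divisor.
\end{itemize}
In both cases we assume that $D$ has a zero-dimensional stratum.

If necessary, blow up strata until all the $D_I$ are connected or empty. Replace $D$ by its reduced preimage $D_1+\dots+D_k$, and $F$ by its pullback $\sum m_iD_i$. In case (A) choose an ample divisor $H$. In case (B) choose a $g$-ample divisor $H=\sum h_iD_i$ with all $h_i>0$. Choose also a character $\chi$, with values in $\CC^*$, of the group of numerical classes of complete curves on $M$. Put
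\begin{align*}
\Lambda&=\CC[[t]][x_0],&Q^\beta&=\chi(\beta)\,t^{H\cdot\beta}x_0^{F\cdot\beta}&&\text{in case (A)},\\
\Lambda&=\CC[t],&Q^\beta&=\chi(\beta)\,t^{H\cdot\beta}&&\text{in case (B)}.
\end{align*}

The ring $R^{\log}$ of Gross and Siebert~\cite[\S1]{GS19} is a free $\Lambda$-module with a basis $\vartheta_v$, where $v\in\ZZ^k_{\geq0}$ and $D_{\supp v}\neq\varnothing$. The product is
$$\vartheta_v\vartheta_{v'}=\sum_{v'',\beta}N^\beta_{vv'v''}Q^\beta\vartheta_{v''}.$$
The coefficients are punctured Gromov--Witten invariants, and they vanish unless $v+v'-v''=(D_i\cdot\beta)_i$. Modulo $t$ one gets the Stanley--Reisner ring of $D$ over $\Lambda/t$.

The ring is graded by the \emph{$F$-degree}, which is $\sum m_iv_i$ on $\vartheta_v$, is $m_0=1$ on $x_0$, and is $0$ on $t$. In case (B) it is also graded by the \emph{$H$-degree}, which is $\sum h_iv_i$ on $\vartheta_v$ and $1$ on $t$. We always take $\Proj$ with respect to the $F$-degree.

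\begin{definition}
In case (A) the \emph{intrinsic mirror} is the projective scheme $X=\Proj R^{\log}[t^{-1}]$ over $\CC((t))$, with the divisor $S=\{x_0=0\}$. In case (B) it is $Y=\Proj R^{\log}/(t-1)$, with the proper function $w=\vartheta_{e_1}$.

The mirror is called \emph{smooth} if $X$ and $S$, respectively $Y$, are smooth, and the $\Gm$-action defining $\Proj$ is free.
\end{definition}

The last condition is automatic if no blow up was needed.

\subsection{Summary of results}

\begin{theorem}\label{theorem:main}
Assume that the intrinsic mirror is smooth.
\begin{itemize}
\item[(i)] In case (A) the variety $X$ is a Fano manifold of dimension $n$, and $S$ is anticanonical. The mixed Hodge structures $H^\bullet(Y)$ and $H^\bullet(Y,Y_\infty)$ are Hodge--Tate, and
$$f^{p,q}(Y,w)=h^{p,q}(Y,w)=h^{p,n-q}(X)\quad\text{for all }p,q.$$
\item[(ii)] In case (B) the canonical bundle of $Y$ is trivial, and the same equalities hold for every tame compactification of $(Y,w)$.
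\item[(iii)] In either case, if $n\geq3$ and $(Y,w)$ has a tame compactification, then $h^{1,n-1}(X)=\kappa(Y,w)$.
\end{itemize}
\end{theorem}

Thus Conjectures~\ref{conj:1}, \ref{conj:2}, and~\ref{conj:3} hold for smooth intrinsic mirror pairs. From now on $\mu=\dim M$, so that $\mu=n$ in case (A) and $\mu=n+1$ in case (B).

\section{Relative quantum cohomology and its completion}\label{section:quantum}

\subsection{The algebra of Tseng and You}
In case (A) put $\overline M=M$. In case (B) extend $g$ to a morphism $\overline M\to\overline C$ of smooth projective varieties such that the closure of $D_1$ is smooth. Let $E_I$ be the image of $H^\bullet(\overline D_I)$ in $H^\bullet(D_I)$. It differs from $H^\bullet(\overline D_I)$ only in case (B), for $I\subset\{1\}$. Put
$$\fH=\bigoplus_{s\in\ZZ^k}E_{\supp s}.$$
Write $[\alpha]_s$ for the class $\alpha$ in the summand with index $s$, and put $x_i=[1]_{e_i}$.

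We recall the genus zero invariants $\langle[\alpha_1]_{s^1},\dots,[\alpha_l]_{s^l}\rangle_\beta$ of $(\overline M,\overline D)$ from~\cite{TY}. Take roots of large pairwise coprime orders $r_i$ along the $\overline D_i$. Give a marked point with contact order $s$ the ages $s_i/r_i$ modulo $1$. Let $n_i$ be the number of marked points whose contact order has a negative $i$-th entry, and multiply the orbifold invariant by $\prod r_i^{n_i}$. The result does not depend on the $r_i$. It vanishes unless $\sum s^j=(\overline D_i\cdot\beta)_i$, and it satisfies the string, divisor, and WDVV equations. It is the integral over an algebraic cycle of dimension
\begin{equation}\label{eq:vdim}
\mu-3+l-(K_{\overline M}+\overline D)\cdot\beta-\sum n_i.
\end{equation}

Introduce variables $y_1,\dots,y_k$ and consider the quantum product at the point $\sum y_ix_i$:
$$a*a'=\sum_{\beta,\ell,\phi}Q^\beta\,\frac{y^\ell}{\ell!}\,\langle a,a',x_1^{\otimes\ell_1},\dots,x_k^{\otimes\ell_k},\phi\rangle_\beta\,\phi^\vee.$$
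Here $\phi$ and $\phi^\vee$ run over dual bases for the Poincar\'e pairing between opposite contact orders, and $\beta$ runs over the classes of curves in $M$.

In case (B) we must check that this descends to $\fH$. A class on $\overline D_I$ which dies in $E_I$ is supported on the fibers over $\overline C\setminus C$. A connected vertical curve which meets such a fiber stays in it. So the operation with a vertical class $\beta$ preserves the kernel of the projection to $\fH$. If $\beta$ is not represented in $M$, the operation takes values in this kernel.

Hence in both cases $*$ is an associative supercommutative product on $\fH[y]\otimes\Lambda/t^j$ for every $j$. It respects the $F$-degree, and in case (B) the $H$-degree, if $[\alpha]_s$ has degrees $\sum m_is_i$ and $\sum h_is_i$, and the degrees of $y_i$ are opposite to those of $x_i$.

There is one more grading. If $\alpha$ has Hodge type $(a,b)$ and $s$ has $\nu$ negative entries, we say that $[\alpha]_s$ has \emph{type} $(a+\nu,b+\nu)$. We give $y_i$ the type $(1,1)$. By~\eqref{eq:vdim} the product respects types. The part of type $(0,0)$ is a $\Lambda$-algebra $R$ with basis $\vartheta_v=[1]_v$, $v\geq0$. This is the mirror ring of~\cite{TY}.

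\emph{Until Section~\ref{section:end} the mirror is defined by $R$ in place of $R^{\log}$.}

Let $u$ be a variable of type $(1,1)$ and of degrees zero. Put
$$\hat x_i=u\frac{\partial}{\partial y_i}+x_i*,\qquad\text{and in case (A)}\qquad\nabla=ut\frac{\partial}{\partial t}+[H]_0*.$$
By the WDVV and divisor equations these operators commute with each other. Also $[\hat x_i,y_j]=\delta_{ij}u$, $[\nabla,y_j]=0$, and $[\nabla,t]=ut$.

\subsection{The classical limit}
For $i\notin I$ let $\rho_i\colon E_I\to E_{I\cup i}$ be the restriction, and let $\gamma_i\colon E_{I\cup i}\to E_I$ be the Gysin map. Both $\rho_i\gamma_i$ and $\gamma_i\rho_i$ are the cup product with $D_i$. By transversality, maps with different indices commute. We often omit restrictions from the notation.

\begin{lemma}\label{lemma:classical}
Modulo $t$ one has $[\alpha]_s*[\alpha']_{s'}=[\alpha\alpha']_{s+s'}$ for $s,s'\geq0$. For all $s$ one has $[H]_0*[\alpha]_s=[H\alpha]_s$ and
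$$x_i*[\alpha]_s=\begin{cases}[\alpha]_{s+e_i},&s_i\neq-1;\\ [\gamma_i\alpha]_{s+e_i}-y_i[\alpha]_{s+2e_i},&s_i=-1.\end{cases}$$
\end{lemma}

\begin{proof}
Let $I$ be the union of the supports of the contact orders. A stable map of class zero goes to the root gerbe over $\overline D_I$. The moduli space has degree $\prod_{j\in I}r_j^{-1}$ over $\overline M_{0,3+|\ell|}\times\overline D_I$. Its virtual class is the Euler class of $\bigoplus_{j\in I}R^1\pi_*\mathcal L_j$, where $\mathcal L_j$ is the root of $\cO(\overline D_j)$ on the universal curve. By Riemann--Roch the $j$-th summand has rank $n_j-1$. The insertions come from $\overline D_I$, so the invariant vanishes unless $|\ell|\leq\sum_{j\in I}(n_j-1)$.

If both factors have non-negative contact orders, then all $n_j$ equal $1$, and $\ell=0$. Suppose that the first factor has contact order $\epsilon\in\{0,e_i\}$. Then $n_j\leq2$, and $n_j=2$ forces $\ell_j\geq2-\epsilon_j$. So there are two possibilities. Either $\ell=0$ and all $n_j$ equal $1$; this gives the terms without $y_i$. Or $\epsilon=\ell=e_i$, and the $i$-th entries of the four contact orders are $1,1,-1,-1$. In that case Chiodo's formula~\cite{Ch} on $\overline M_{0,4}$ gives
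$$-\deg R^1\pi_*\mathcal L_i=\tfrac12\bigl(3B_2(0)-4B_2(1/r_i)+B_2(2/r_i)\bigr)=1/r_i,$$
where $B_2$ is the Bernoulli polynomial. So the coefficient is $r_i^2\cdot r_i^{-1}\cdot(-r_i^{-1})=-1$.
\end{proof}

Consider $\fH[y]$ with this classical product. Let $\fJ$ be the $\CC[x_1,\dots,x_k,y]$-submodule generated by the classes $[\alpha]_s$ such that $s$ has a negative entry. Put $A=\fH[y]/\fJ$. It is graded by $\ZZ^k$, with $y_i$ of multidegree $-e_i$.

\begin{lemma}\label{lemma:A}
\begin{itemize}
\item[(i)] The map $\alpha\mapsto y^{s^-}[\alpha]_{s^+}$ identifies $E_{\supp s^+}$ with $A_s$. The variables act as follows:
$$\begin{array}{c|ccc}
&s_i<0&s_i=0&s_i>0\\ \hline
x_i\colon A_s\to A_{s+e_i}&D_i&\rho_i&\mathrm{id}\\
y_i\colon A_{s+e_i}\to A_s&\mathrm{id}&\gamma_i&D_i
\end{array}$$
\item[(ii)] The module $\fJ$ has a finite filtration such that some $x_i$ acts bijectively on each quotient. It is an ideal, so $A$ is a ring.
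\end{itemize}
\end{lemma}

\begin{proof}
First let $k=1$, and let $\rho\colon E_\varnothing\to E_1$ and $\gamma\colon E_1\to E_\varnothing$ be arbitrary linear maps. By Lemma~\ref{lemma:classical} the module $\fJ$ is spanned over $\CC[y]$ by the elements
$$[\alpha]_s\ \ (s<0),\qquad[\gamma\alpha]_0-y[\alpha]_1,\qquad[\rho\gamma\alpha]_s-y[\alpha]_{s+1}\ \ (s>0),$$
where $\alpha\in E_1$. Their leading terms with respect to $y$ are independent, and $x$ sends each element to the next. So $\fJ\cong E_1[y,x^{\pm1}]$. The quotient is $E_\varnothing[y]\oplus\bigoplus_{s>0}[E_1]_s$, with the stated action.

Both $\fH[y]$ and $A$ are exact functors of the pair $(\rho,\gamma)$. For general $k$ they are obtained by applying these functors once for each index. Replacing the first functor by the second, one index at a time, we get a chain of $k$ surjections from $\fH[y]$ to $A$. The variable $x_i$ is bijective on the kernel of the $i$-th one.

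Finally, a class with a negative $i$-th entry is divisible by every power of $x_i$. On the other hand, the multidegrees which occur in a given type of $A$ are bounded below. So $\fJ$ is the intersection of the ideals $(x_1^l,\dots,x_k^l)$ over all $l$.
\end{proof}

\begin{lemma}\label{lemma:Gorenstein}
In case (A) the even part $A^{\mathrm{ev}}$ is a Gorenstein ring, and $A^{\mathrm{odd}}$ is a maximal Cohen--Macaulay module over it. In case (B) this holds after inverting any $x_i$ with $i\neq1$.
\end{lemma}

\begin{proof}
The localizations in case (B) involve only complete strata. So we may take $E_I=H^\bullet(\overline D_I)$ for all $I$.

Put $z_i=y_i-x_i$. For $k=1$ the table shows that $z^j$ maps $A_0\oplus A_1$ isomorphically onto $A_{-j}\oplus A_{j+1}$, modulo the intermediate multidegrees. So $A=\CC[z]\otimes(A_0\oplus A_1)$, functorially. Hence for any $k$ the ring $A$ is free over $\CC[z_1,\dots,z_k]$, and
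$$A/(z)=\bigoplus_I[E_I]_{e_I},\qquad e_I=\sum_{i\in I}e_i.$$
In this quotient $x_i=y_i$. Therefore
$$[\alpha]_{e_I}[\alpha']_{e_J}=\Bigl[\Bigl(\prod_{i\in I\cap J}\gamma_i\Bigr)(\alpha\alpha')\Bigr]_{e_{I\triangle J}}.$$
Integrate the component with index $\varnothing$ over $\overline M$. The resulting pairing on $A/(z)$ is the direct sum of the Poincar\'e pairings of the strata, so it is perfect. Thus $A^{\mathrm{ev}}/(z)$ is Gorenstein.

Give an element of type $(a,b)$ and multidegree $s$ the degree $a+b+\sum s_i$. This is a positive grading of $A$, and the $z_i$ have degree one. So they form a homogeneous system of parameters which is regular on $A^{\mathrm{ev}}$ and on $A^{\mathrm{odd}}$. The lemma follows.
\end{proof}

\subsection{The completion}
Fix a type, an $F$-degree, and in case (B) an $H$-degree. Take the corresponding part of
$$\bigl(\fH[y,u]\otimes\Lambda/t^j\bigr)\Big/\sum_i\operatorname{im}\hat x_i^{\,l}$$
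and pass to the inverse limit over $j$ and $l$. Let $\cM$ be the direct sum of these limits, and put $\cQ=\cM/u\cM$.

\begin{proposition}\label{proposition:completion}
The module $\cM$ is free over $\Lambda[u]$. The operators $\hat x_i$, $y_i$, and $\nabla$ act on it. The quotient $\cQ$ is a ring, with $\cQ/t=A\otimes\Lambda/t$ and $\cQ^{0,0}=\cM^{0,0}=R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:A}(ii) the Koszul complex of $x_1^l,\dots,x_k^l$ on $\fJ$ is acyclic. In a given type of $A\otimes\Lambda/t$ the $F$-degree in case (A), and the $H$-degree in case (B), is bounded below. This degree is positive on every $x_i$. So in a fixed type and in fixed degrees, for $l\gg0$, the Koszul complex on $\fH[y]\otimes\Lambda/t$ is a resolution of $A\otimes\Lambda/t$.

Now filter the Koszul complex of the $\hat x_i^{\,l}$ on $\fH[y,u]\otimes\Lambda/t^j$ by the powers of $(t,u)$. In each type this filtration is finite. Hence for $l\gg0$ the complex has no higher homology, and lifts of a basis of $A$ give a basis of its zeroth homology in the degrees considered. This proves freeness and the formula for $\cQ/t$.

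The operators act because $\nabla$ commutes with $\hat x_i$ and $[\hat x_i^{\,l},y_i]=lu\hat x_i^{\,l-1}$. For $u=0$ we divide by ideals, so $\cQ$ is a ring. In type $(0,0)$ the completion changes nothing.
\end{proof}

By Nakayama's lemma $R$ is a quotient of $\Lambda[x_1,\dots,x_k]$, each $\cM^{a,b}$ is finite over $\Lambda[\hat x_1,\dots,\hat x_k]$, and $\cQ$ is finite over $R[y]$.

\section{The conormal bundle of the mirror}\label{section:conormal}

Let $\cV\subset\Spec R$ be the open set where some $x_j$ with $m_j>0$ is invertible. In case (A) we allow $j=0$. Let $\cV_0\subset\cV$ be the locus $t=0$, and put $V=\cV\setminus\cV_0$. From now on the mirror is smooth, so $V$ is smooth over $\Lambda$. Write $\xi_i=\partial/\partial x_i$, and let
$$0\to\cT\to\bigoplus_{i=1}^k\cO_V\,\xi_i\to\cN\to0$$
be the normal sequence of $V$ in $\Aff^k_\Lambda$.

\begin{theorem}\label{theorem:conormal}
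There is an isomorphism $\cQ|_V\cong\Sym\cN$ which sends $y_i$ to the class of $\xi_i$. In particular $\cQ^{a,b}|_V=0$ for $a\neq b$.
\end{theorem}

\begin{proof}
By~\cite[Theorem 4.40]{Ko} all minimal strata of $D$ have the same dimension, so they are points. Hence $\cV_0$ is reduced and of pure relative dimension $\mu$ over $\Lambda/t$. By adjunction a one-dimensional stratum is a copy of $\PP^1$ which meets exactly two further components of $D$. Let $\ft\subset\cQ|_V$ be the ideal of $\cO_V$-torsion. We proceed in four steps.

\medskip

\noindent{\it Claim $1$. Every non-empty closed homogeneous subset of $\cV$ meets $\cV_0$. Over $\cV$ the ring $\cQ^{\mathrm{ev}}$ is Gorenstein, and $\cQ^{\mathrm{odd}}$ is maximal Cohen--Macaulay.}

In case (A) the scheme $\Proj R$ is proper over $\CC[[t]]$. In case (B) it is proper over $\Spec\CC[t,x_1]$, which the $H$-degree contracts to the origin. This gives the first assertion.

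By flatness and Lemma~\ref{lemma:Gorenstein} the second assertion holds at all points over $\cV_0$. The locus where it fails is closed and invariant for all the gradings. If it were non-empty, then it would meet the zero section $\cV$ because of the grading by types. So it would meet $\cV_0$.

\medskip

\noindent{\it Claim $2$. If $\lambda_j\in R$ and $\sum\lambda_jy_j=0$ in $\cQ$, then $\sum\lambda_j\xi_j$ is a derivation of $R$.}

In $\cM$ we have $\sum y_j\lambda_j\in u\cM^{0,0}$. Let $\phi\in\Lambda[x_1,\dots,x_k]$ vanish in $R$. Then $\phi(\hat x)$ kills $\cM^{0,0}$, and so
$$0=\phi(\hat x)\sum_jy_j\lambda_j=u\sum_j\frac{\partial\phi}{\partial x_j}\lambda_j.$$
The claim follows because $\cM$ has no $u$-torsion.

\medskip

\noindent{\it Claim $3$. The support of $\ft$ has codimension at least two in $V$.}

Recall that $t$ is a non-zero-divisor on $R$ and that $\cV_0$ is reduced and equidimensional. So by Claim~1 the closure of each component of $V$ contains a component of $\cV_0$, and $V$ has pure relative dimension $\mu$. Likewise the closure of a homogeneous divisor in $V$ contains a point of codimension one in $\cV_0$.

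Let $P\in\cV_0$ be a point of codimension at most one. It suffices to show that $\cQ_P[t^{-1}]$ is torsion free. Let $I$ be the set of $i\geq1$ with $x_i(P)\neq0$. Then $|I|\geq\mu-1$. Below, $i$ runs over $I$ and $j$ runs over $\{1,\dots,k\}\setminus I$.

If $|I|=\mu$, then $D_I$ is a point, and $A[x_i^{-1}]=\CC[x_i^{\pm1},y_j]$. By flatness and Nakayama's lemma
\begin{equation}\label{eq:generic}
\cQ_P=R_P[y_j].
\end{equation}

If $|I|=\mu-1$, then $D_I=\PP^1$. Let $x',y'$ and $x'',y''$ be the variables of the two further components which meet it. Both $x'y'$ and $x''y''$ restrict to the class of a point, and Lemma~\ref{lemma:A} gives
$$A[x_i^{-1}]=\CC[x_i^{\pm1},x',x'',y_j]/(x'x'',\ x'y'-x''y'').$$
As before, $\cQ_P=R_P[y_j]/(\sum\lambda_jy_j)$, where $t$ and the $\lambda_j$ generate the maximal ideal of $R_P$.

Let $O$ be the localization of $\Lambda[x_i]$ at $(t)$. It is a discrete valuation ring, and $R_P$ is the local ring of a flat curve over $O$ at a split node of the closed fiber. So its completion is
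$$\widehat O[[\zeta',\zeta'']]/(\zeta'\zeta''-c).$$
Here $c\neq0$ because $V$ is smooth. This ring is normal, so its $\widehat O$-derivations are the multiples of $\zeta'\partial_{\zeta'}-\zeta''\partial_{\zeta''}$. By Claim~2 the field $\sum\lambda_j\xi_j$ is such a derivation, and the $\lambda_j$ generate the ideal of its values. Hence $(\lambda_j)=\phi\cdot(\zeta',\zeta'')$ for some $\phi$. Reduction modulo $t$ shows that $\phi$ is a unit. So the ideal $(\lambda_j)$ contains $c$, and therefore a power of $t$. Thus $\cQ_P[t^{-1}]$ is the symmetric algebra of a projective module.

\medskip

\noindent{\it Claim $4$. One has $\cQ|_V/\ft=\Sym\cN$.}

Consider a generic point of $V$. By~\eqref{eq:generic} the ring $\cQ$ is polynomial there, and the linear relations among $y_1,\dots,y_k$ form a space of dimension $\mu$. By Claim~2 this space lies in $\cT$, so it equals $\cT$. Thus $\cQ=\Sym\cN$ generically. The image of $\cO_V[y]$ in $\cQ|_V/\ft$ is then $\Sym\cN$. This ring is normal, and $\cQ|_V/\ft$ is a finite birational extension of it.

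\medskip

We now show that $\ft=0$. Work over a connected affine open subset of $V$. By Claim~4 the ideal $\ft^{\mathrm{ev}}$ is a minimal prime of the Gorenstein ring $\cQ^{\mathrm{ev}}$, and the quotient is regular. By duality
$$\mathfrak c=\operatorname{Ann}(\ft^{\mathrm{ev}})=\operatorname{Hom}_{\cQ^{\mathrm{ev}}}(\Sym\cN,\cQ^{\mathrm{ev}})$$
is a dualizing module of $\Sym\cN$. So it is invertible. The natural map $\mathfrak c\to\Sym\cN$ is an isomorphism away from the support of $\ft$. By Claim~3 it is an isomorphism everywhere.

So some element of $\mathfrak c$ is congruent to $1$ modulo $\ft$. Its component of type $(0,0)$ lies in $\mathfrak c$, and equals $1$ because $\ft^{0,0}=0$. Thus $\ft^{\mathrm{ev}}=0$. Finally, $\cQ^{\mathrm{odd}}$ is a torsion maximal Cohen--Macaulay module over the domain $\Sym\cN$, so it is zero.
\end{proof}

\begin{remark}
Here is a check. Let $n=2$ in case (A), and let $D$ be a wheel of $d\geq3$ curves. By Lemma~\ref{lemma:A} the part of $A^{1,1}$ of large $F$-degree $j$ has dimension $d(d-2)j+d^2$. This is the number of sections of the $j$-th twist of the normal bundle of an elliptic normal curve in $\PP^{d-1}$, as the theorem requires.
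\end{remark}

\section{Topology of the boundary}\label{section:topology}

Let $\Gamma$ be the set of $i\geq1$ with $m_i>0$. So $\Gamma$ omits only the index $1$, and only in case (B). View $\cM$ as a sheaf on $\Aff^k_\Lambda$ by means of the $\hat x_i$. The $y_i$ act on it by differential operators.

Let $\cC(\cM)$ be the \v Cech complex, for the open sets $\{x_j\neq0\}$ with $m_j>0$, of the Koszul complex
$$\cM\otimes\textstyle\bigwedge(\xi_i: i\in\Gamma),\qquad\text{with differential }\sum_{i\in\Gamma}y_i\,\partial/\partial\xi_i.$$
Here $\xi_i$ has cohomological degree $-1$, and its other gradings are those of $y_i$.

In case (A) let $K$ and $K'$ be the parts of $F$-degree zero of $\cC(\cM)$ and $\cC(\cM/x_0)$, and put $z=t$. In case (B) let $K_j$ be the part of $\cC(\cM)$ of $F$-degree zero and $H$-degree $j$, and put
$$K=K_0,\qquad z=\tau=t^{h_1}y_1,\qquad\nabla=y_1\hat x_1.$$
In both cases $z$, $u$, and $\nabla$ act on these complexes, and $[\nabla,z]=uz$. We write $K/z$ for the cone of $z$.

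We compare them with two classical complexes:
$$\Gy=\bigoplus_IE_I\,\xi_I,\qquad\Lk=\bigoplus_{I\subset\Gamma,\ \varnothing\neq J\subset\Gamma}E_{I\cup J}\,\xi_I.$$
Here $\xi_I=\bigwedge_{i\in I}\xi_i$, and the terms sit in degrees $-|I|$ and $|J|-1-|I|$. The differential enlarges $J$ by restriction. It removes $i$ from $I$ by $\gamma_i$ if $i\notin J$, and by the cup product with $D_i$ if $i\in J$.

Let $M^*$ be a punctured tubular neighborhood of $F$ in $M$. In case (A) the complex $\Gy$ is the first page of the weight spectral sequence of $Y$. In both cases $\Lk$ is the first page of the weight spectral sequence of $M^*$. These sequences degenerate at the second page, see~\cite{PSt} and~\cite{DH}. So
\begin{equation}\label{eq:weight}
\begin{aligned}
H^c(\Gy)^{a,b}&=\bigl(\gr^W_{a+b}H^{a+b+c}(Y)\bigr)^{a,b},\\
H^c(\Lk)^{a,b}&=\bigl(\gr^W_{a+b}H^{a+b+c}(M^*)\bigr)^{a,b}.
\end{aligned}
\end{equation}

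\begin{lemma}\label{lemma:special}
In case (A) there are quasi-isomorphisms $K/z\simeq\Gy[u]$ and $K'/z\simeq\Lk[u]$, under which $\nabla$ is the cup product with $H$. In case (B) there is a quasi-isomorphism $K/z\simeq\Lk[u]$, under which $\nabla$ is the cup product with $D_1$.
\end{lemma}

\begin{proof}
Modulo $t$ the complexes split according to the multidegree $\sigma$. For $K$ in case (A) we include the exponent $\sigma_0$ of $x_0$ in $\sigma$. In $F$-degree zero one has $\sum m_i\sigma_i=0$.

Suppose that $\sigma_j\neq0$ for some $j$ with $m_j>0$. We claim that the summand is acyclic. By induction on the type we may set $u=0$. Among the indices with positive multiplicity there are $j$ and $i$ with $\sigma_j>0$ and $\sigma_i<0$. By the table in Lemma~\ref{lemma:A}, inverting $x_j$ does not change the terms of multidegree $\sigma$. So the summand is quasi-isomorphic to the Koszul complex without localization. That complex is zero if $i=0$. Otherwise it is acyclic, because $y_i$ is bijective on the terms involved.

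Now consider $\sigma=0$. The localization of $\cM/t$ at the $x_j$, $j\in J$, is $E_{I\cup J}[u]$ in multidegree $e_I$. The identification is
$$\alpha\mapsto\Bigl(\prod_{j\in J\setminus I}\hat x_j^{-1}\Bigr)[\alpha]_{e_{I\cup J}}.$$
If $s_i=0$, then Lemma~\ref{lemma:classical} gives
$$[\gamma_i\alpha]_s-y_i[\alpha]_{s+e_i}=\hat x_i^{\,l}[\alpha]_{s-le_i}\quad\text{for all }l\geq1.$$
So the left hand side vanishes in $\cM/t$. It follows that the differential does not involve $u$, and is that of $\Lk$. For $K$ in case (A) the cover also contains $\{x_0\neq0\}$. Inverting $x_0$ changes nothing when $\sigma_0=0$, so we are left with the Koszul complex without localization, which is $\Gy[u]$. The action of $\nabla$ is given by Lemma~\ref{lemma:classical} in case (A), and by $y_1\hat x_1=\gamma_1\rho_1$ in case (B). This finishes case (A).

In case (B) put $\overline K_j=K_j/tK_{j-1}$. Only the multidegrees $\sigma_1e_1$ contribute, and $j=h_1\sigma_1$. So $\overline K_0\simeq\Lk[u]$, and $\overline K_j$ is acyclic unless $h_1$ divides $j$. By the table, $y_1\colon\overline K_{j+h_1}\to\overline K_j$ is a quasi-isomorphism for $j<0$.

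In each type the cohomology of $\bigoplus_jK_j$ is finite over $\CC[t,\hat x_1]$, by Serre's finiteness theorem. So it vanishes for $j\ll0$. By induction on $j$ the map $y_1\colon K_{j+h_1}\to K_j$ is a quasi-isomorphism for all $j<0$. Hence
$$K/z\simeq K_0/t^{h_1}K_{-h_1}\simeq\overline K_0.\qedhere$$
\end{proof}

\begin{proposition}\label{proposition:free}
In case (A) the cohomology of $K$ and of $K'$ is free of finite rank over $\CC[[t]][u]$. In case (B) the cohomology of $K$ is free of finite rank over $\CC[\tau,u]$.
\end{proposition}

\begin{proof}
We follow Steenbrink's argument~\cite{St}. The proof for $K'$ is the same as for $K$.

The types are bounded below. In each type the cohomology is finite over $\CC[[t]]$ in case (A), and over $\CC$ in case (B). By Lemma~\ref{lemma:special} the derived fiber of $K$ at $z=u=0$ has finite-dimensional cohomology. So by Nakayama's lemma $K$ is quasi-isomorphic to a finite minimal complex of graded free modules.

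Set $u=1$, so that $\nabla z=z(\nabla+1)$. Let $T\subset H^c(K)$ be the $z$-power torsion. The space $T/zT$ embeds in $H^c(K/z)$, where $\nabla$ is nilpotent. So the eigenvalues of $\nabla$ on $T$ are non-negative integers. On the other hand, the connecting map sends $H^{c-1}(K/z)$ onto the kernel of $z$ in $T$, and it carries $\nabla$ to $\nabla+1$. So the only eigenvalue of $\nabla$ on this kernel is $-1$. Hence $T=0$.

It follows that the rank of $H^\bullet(K)$ is the dimension of the cohomology at $(z,u)=(0,1)$. By Lemma~\ref{lemma:special} this is also the dimension at $(0,0)$. So the differential of the minimal complex is zero.
\end{proof}

\section{Landau--Ginzburg Hodge numbers for intrinsic mirrors}\label{section:numbers}

Consider the Koszul complex of $y_1,\dots,y_k$ on $\cQ|_V$. By Theorem~\ref{theorem:conormal} it vanishes in types $(a,b)$ with $a\neq b$. In type $(q,q)$ it is the standard resolution of $\bigwedge^q\cT$, placed in degree $-q$.

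\subsection{From the Landau--Ginzburg model to the Fano manifold}
Here we are in case (A).

\begin{proposition}\label{proposition:log}
The mixed Hodge structures $H^\bullet(Y)$, $H^\bullet(M^*)$, $H^\bullet(Y_\infty)$, and $H^\bullet(Y,Y_\infty)$ are Hodge--Tate. The variety $X$ is Fano with $K_X+S\sim0$, and
\begin{align}
h^p\bigl(X,\Omega_X^{n-q}(\log S)\bigr)&=h^p\bigl(Z,\Omega^q_Z(\log D_Z)\bigr),\label{eq:open}\\
h^{p,n-1-q}(S)&=h^{p,q}(Y_b).\label{eq:fiber}
\end{align}
\end{proposition}

\begin{proof}
The variety $V$ is a $\Gm$-torsor over $X$, and $\cT$ consists of the vector fields which kill $x_0$. So $\cT$ descends to $\Theta=T_X(-\log S)$. By Proposition~\ref{proposition:free} the cohomology of $K/u$ and of $K'/u$ has the same dimension at the generic point as at $t=0$, in each type and degree. Now apply Lemma~\ref{lemma:special} and~\eqref{eq:weight}. We find that $H^\bullet(Y)$ and $H^\bullet(M^*)$ are Hodge--Tate, and that
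\begin{equation}\label{eq:polyvectors}
\begin{aligned}
h^p(X,\textstyle\bigwedge^q\Theta)&=\dim\gr^W_{2q}H^{p+q}(Y),\\
h^p(S,\textstyle\bigwedge^q\Theta|_S)&=\dim\gr^W_{2q}H^{p+q}(M^*).
\end{aligned}
\end{equation}
There is a Wang sequence of mixed Hodge structures
\begin{equation}\label{eq:Wang}
\dots\to H^m(M^*)\to H^m(Y_\infty)\xrightarrow{N}H^m(Y_\infty)(-1)\to\dots
\end{equation}
It shows that the kernel of $N$ is Hodge--Tate. Since $N$ is nilpotent, $H^\bullet(Y_\infty)$ is Hodge--Tate. Then so is $H^\bullet(Y,Y_\infty)$.

By~\eqref{eq:polyvectors} we have $h^0(\cO_X)=1$ and $h^p(\cO_X)=0$ for $p>0$. We also have
$$h^0(X,-K_X-S)=h^0(Z,K_Z+D_Z)=1.$$
Moreover $h^{n-1}(\cO_S)=h^{n-1}(\cO_{Y_b})\neq0$, because $K_{Y_b}$ is trivial. So $H^n(X,\cO_X(-S))\neq0$, and $K_X+S$ is effective as well. Hence $K_X+S\sim0$. The divisor $S$ is ample, so $X$ is Fano. Now $\bigwedge^q\Theta=\Omega^{n-q}_X(\log S)$, which gives~\eqref{eq:open}.

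Let $q\leq p$. By~\eqref{eq:Wang} and the properties of the monodromy filtration,
$$\dim\gr^W_{2q}H^{p+q}(M^*)=h^{p,q}(Y_b)-h^{p+1,q-1}(Y_b).$$
The bundle $\Omega_X^{n-q}(\log S)|_S$ is an extension of $\Omega_S^{n-1-q}$ by $\Omega_S^{n-q}$. The connecting map is the cup product with the ample class $S|_S$. So the hard Lefschetz theorem gives
$$h^p(S,\textstyle\bigwedge^q\Theta|_S)=h^{p,n-1-q}(S)-h^{p+1,n-q}(S).$$
Induction on $q$ proves~\eqref{eq:fiber} for $q\leq p$. Both sides of~\eqref{eq:fiber} are symmetric in $p$ and $q$, so it holds in general.
\end{proof}

\begin{proposition}\label{proposition:A}
One has $f^{p,q}(Y,w)=h^{p,q}(Y,w)=h^{p,n-q}(X)$.
\end{proposition}

\begin{proof}
The first equality follows from Proposition~\ref{proposition:log} and Theorem~\ref{theorem:known}(iv). For the second, compare~\eqref{eq:adapted} with the residue sequence
$$0\to\Omega_X^{n-q}\to\Omega_X^{n-q}(\log S)\to\Omega_S^{n-1-q}\to0.$$
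By~\eqref{eq:open} the middle terms have cohomology of the same dimensions. By~\eqref{eq:fiber} and~\cite{St} so do the right hand terms.

In both sequences the map between these two terms is zero on $H^p$ unless $p=q$. For~\eqref{eq:adapted} this map is the $q$-th Hodge graded piece of $H^{p+q}(Y)\to H^{p+q}(Y_\infty)$. By the global invariant cycle theorem the image is pure of weight $p+q$, and it is also Hodge--Tate. For the residue sequence the assertion holds because the Gysin map $H^j(S)\to H^{j+2}(X)$ is injective for $j\neq n-1$, by the Lefschetz theorems.

Put $\delta^{p,q}=f^{p,q}(Y,w)-h^{p,n-q}(X)$. The two long exact sequences show that $\delta^{p,q}=0$ unless $p\in\{q,q+1\}$, and that $\delta^{q,q}=\delta^{q+1,q}$. By~\eqref{eq:duality} and Serre duality on $X$ we have $\delta^{q+1,q}=\delta^{n-q-1,n-q}$. The last number is zero.
\end{proof}

\subsection{From the Fano manifold to the Landau--Ginzburg model}
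Now we are in case (B). Let $\widetilde Y$ be the fiber of $V$ at $t=1$. It is the $\Gm$-torsor of a $w$-ample line bundle $L$ on $Y$. We first recover its de Rham differential. The use of a top polyvector for this purpose parallels~\cite{Bu}.

\begin{lemma}\label{lemma:deRham}
The bundle $K_Y$ is trivial. The module $H^{m-\mu}(K)[\tau^{-1}]$ is the $\Gm$-invariant part of
$$\mathbb H^m\bigl(\widetilde Y,(\Omega^\bullet_{\widetilde Y}[u,\tau^{\pm1}],\,u\,d+\tau\,dw\wedge)\bigr).$$
Here $q$-forms have type $(\mu-q,\mu-q)$, and $\nabla$ is the Gauss--Manin operator.
\end{lemma}

\begin{proof}
Let $\partial$ be the Koszul differential of all the variables $y_1,\dots,y_k$ on $\cM$. Take a local section $\alpha$ of $\bigwedge^j\cT\subset\cM^{0,0}\otimes\bigwedge^j(\xi)$. It is a cycle modulo $u$, so $\partial\alpha=u\Delta\alpha$ for a unique $\Delta\alpha$. Since $\partial^2=0$, the section $\Delta\alpha$ lies in $\bigwedge^{j-1}\cT$, and $\Delta^2=0$. For a function $\phi$ the commutation relations give
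\begin{equation}\label{eq:BV}
\Delta(\phi\alpha)=\phi\Delta\alpha-\iota_{d\phi}\alpha.
\end{equation}
Hence $\Delta$ anticommutes with $\iota_{d\phi}$. The inclusion of $(\bigwedge\cT[u],u\Delta)$ in the Koszul complex is a quasi-isomorphism, because it is one modulo $u$.

Next we construct a closed top polyvector. In negative $H$-degrees the Koszul complex of the module $\cM$ is acyclic. Indeed, modulo $(t,u)$ the multidegree has a negative entry, and we conclude by induction on the type and the $H$-degree. So in $H$-degree zero every cycle modulo $t$ lifts to a cycle.

Choose a generator of $K_M+D$, and let $c_J\neq0$ be its residue at the point $D_J$, where $|J|=\mu$. By the residue theorem on the one-dimensional strata, $\sum c_J[1]_{e_J}\xi_J$ is a cycle modulo $t$. Lift it to a cycle $\Pi$ of type $(\mu,\mu)$ and of degrees zero. This is an invariant section of $\bigwedge^\mu\cT$ with $\Delta\Pi=0$. It is non-zero at the generic points of $\cV_0$, so it is non-zero on each component of $\widetilde Y$.

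Locally write $\Pi=\phi\Pi_0$, where $\Pi_0$ is a generator. By~\eqref{eq:BV} the function $\phi$ divides $d\phi$. So $\Pi$ vanishes nowhere. In particular $K_Y$ is trivial. Contraction with $\Pi$ identifies $\Omega^q_{\widetilde Y}$ with $\bigwedge^{\mu-q}\cT$. By~\eqref{eq:BV} it carries $d$ to $-\Delta$.

Finally, $K[\tau^{-1}]$ is the part of $F$-degree zero of $\cC(\cM)[y_1^{-1}]$ at $t=1$, where $\tau=y_1$. Treat $\tau$ as a new variable. Then the Koszul complex of $y_2,\dots,y_k$ on $\cM$ is quasi-isomorphic to that of $y_1-\tau,y_2,\dots,y_k$ on $\cM[\tau]$, and $\hat x_1$ corresponds to $\hat x_1+u\partial_\tau$. On $\bigwedge\cT[u,\tau]$ the differential is $u\Delta-\tau\iota_{dw}$, which is $-(u\,d+\tau\,dw\wedge)$ on forms. The operator $\nabla=y_1\hat x_1$ becomes $\tau w+u\tau\partial_\tau$.
\end{proof}

\begin{proposition}\label{proposition:B}
For every tame compactification of $(Y,w)$ one has $f^{p,q}(Y,w)=h^{p,q}(Y,w)=h^{p,n-q}(X)$.
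\end{proposition}

\begin{proof}
Extend $L$ to a line bundle on $Z$. Its Chern class acts on $G^\bullet$. By the relative hard Lefschetz theorem for $w$, the map
$$L^j\colon H^{n-j}(Y,Y_\infty)\to H^{n+j}(Y,Y_\infty)(j)$$
is bijective. It is a morphism of mixed Hodge structures, so it is strict. Hence $L^j\colon G^{n-j}\to G^{n+j}$ is bijective at $u=\tau=0$, and so everywhere by homogeneity.

Let $m\leq n$. It follows that $P^m=G^m/LG^{m-2}$ is free. If $p+q=m$, it has $f^{p,q}-f^{p-1,q-1}$ generators of form degree $q$. The Gysin sequence of $\widetilde Y\to Y$ and Lemma~\ref{lemma:deRham} give an isomorphism
$$P^m[\tau^{-1}]\cong H^{m-\mu}(K)[\tau^{-1}].$$
It respects the gradings and the connections.

Both $P^m$ and $H^{m-\mu}(K)$ are free lattices in this module. At $u=1$ both are logarithmic with nilpotent residue, by Theorem~\ref{theorem:known}(iii) and Lemma~\ref{lemma:special}. By the uniqueness of Deligne's canonical extension they agree after inverting $u$. So they agree outside the origin of the $(u,\tau)$-plane, and hence they are equal. In particular
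\begin{equation}\label{eq:primitive}
P^m/\tau=H^{m-\mu}(\Lk)[u],
\end{equation}
and the residue is the cup product with $D_1$.

By Theorem~\ref{theorem:conormal} and Proposition~\ref{proposition:free} only the types $(a,a)$ occur in $H^\bullet(\Lk)$. Let $H^\bullet(X_\infty)$ be the limit mixed Hodge structure of $g$ at $0$, and let $N_g$ be the logarithm of its monodromy. The Wang sequence shows, as before, that $H^\bullet(X_\infty)$ is Hodge--Tate. Since $m-\mu<0$, it also identifies the part of $H^{m-\mu}(\Lk)$ of type $(\mu-q,\mu-q)$ with the cokernel of the injective map
$$N_g\colon\gr^W_{2(n-q+1)}H^{n+p-q}(X_\infty)\to\gr^W_{2(n-q)}H^{n+p-q}(X_\infty).$$
Call this cokernel $C^{p,q}$. Then~\eqref{eq:primitive} gives
$$f^{p,q}-f^{p-1,q-1}=\dim C^{p,q}=h^{p,n-q}(X)-h^{p-1,n-q+1}(X).$$
So $f^{p,q}=h^{p,n-q}(X)$ for $p+q\leq n$.

The class $D_1$ restricts to the ample class $-K_X$ and commutes with $N_g$. By the hard Lefschetz theorem on $X$, the map $D_1^{q-p}\colon C^{p,q}\to C^{q,p}$ is bijective for $q\geq p$. So the $C^{p,q}$ are the graded pieces of the weight filtration of the residue on $P^m$. The Lefschetz decomposition for $L$ is compatible with the monodromy at infinity. Hence for $p+q\leq n$ we get
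$$h^{p,q}(Y,w)=\sum_{j\geq0}\dim C^{p-j,q-j}=f^{p,q}(Y,w).$$

All three families of numbers are invariant under $(p,q)\mapsto(n-q,n-p)$. For the first two this follows from the isomorphisms $L^j$, and for the third it is Hodge symmetry. This covers the case $p+q>n$.
\end{proof}

\section{End of proof of Theorem~\ref{theorem:main} and discussion}\label{section:end}

We have proved parts (i) and (ii) for the ring $R$, for all data as in Subsection~\ref{subsection:mirrors}. The structure constants of $R$ and $R^{\log}$ differ in general, but they are related as follows. Note that blowing up a stratum does not change the set which indexes the theta functions.

\begin{theorem}[{\cite[Theorem 1.1]{Jo}, \cite[Theorem B]{BNR}}]\label{theorem:comparison}
Fix finitely many constants $N^\beta_{vv'v''}$. There is an iterated blow up of strata $\pi\colon M'\to M$ such that each of them is the sum, over the classes $\beta'$ with $\pi_*\beta'=\beta$, of the corresponding structure constants of the Tseng--You ring of $M'$.
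\end{theorem}

In~\cite{Jo} this is stated for one constant, and proved by passing to a slope-sensitive blow up. Such blow ups are cofinal and remain slope-sensitive after further blowing up~\cite{BNR}, so one of them serves for a finite set. The statement concerns projective pairs whose log canonical class is an effective combination of boundary components. In case (B) one gets such a pair by adding to $\overline D$ the fibers over $\overline C\setminus C$, made normal crossing, and sufficiently many smooth fibers. The curves being counted do not meet the added fibers.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Fix a large integer $l$. In case (A) apply Theorem~\ref{theorem:comparison} to all the constants with $H\cdot\beta<l$ in products of $F$-degree at most $l$. In case (B) apply it to all the constants in products of $H$-degree at most $l$.

Let $R'$ be the Tseng--You ring of $M'$, with $Q^{\beta'}$ replaced by $Q^{\pi_*\beta'}$. It is defined over $\Lambda$, because $\beta'$ is determined by $\pi_*\beta'$ and the contact orders. Choose a divisor $H'=e\pi^*H-\sum\epsilon_iD'_i$ on $M'$ as in Subsection~\ref{subsection:mirrors}. After we adjoin $t^{\pm1/e}$ and rescale the theta functions, $R'$ becomes the ring $R$ of $(M',H')$. So Section~\ref{section:numbers} applies to the mirror defined by $R'$, provided that it is smooth.

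We claim that $R'/t$ is the Stanley--Reisner ring of $D$ over $\Lambda/t$. Only classes with $\pi_*\beta'=0$ contribute to it, so it is graded by $\ZZ^k$, with $\vartheta_v$ of multidegree $v$. Let $D_I\neq\varnothing$. Then $\prod_{i\in I}\vartheta_{e_i}=\vartheta_{e_I}$ modulo $t$, by the choice of $\pi$. A curve which contributes to a power of $\vartheta_{e_I}$ modulo $t$ has zero intersection with all the $D'_i$ and with $\pi^*H$, so it is constant. Thus $\vartheta_{e_I}^j=\vartheta_{je_I}$. Hence every monomial in the $\vartheta_{e_i}$, $i\in I$, is non-zero. This proves the claim.

Therefore $R'$ and $R^{\log}$ are flat quotients of the same ring $\Lambda[x_1,\dots,x_k]$, with the same Hilbert function. In case (B) take $l$ larger than the $H$-degrees of a set of defining relations of $R^{\log}$. Then $R'$ is a quotient of $R^{\log}$, so the two rings are equal. This proves (ii).

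In case (A) the two rings are $\CC[[t]]$-points of the same multigraded Hilbert scheme. This scheme is projective, and it embeds in a product of Grassmannians by means of finitely many degrees~\cite{HS}. So for large $l$ the two points agree modulo $t^l$. The conditions in the definition of a smooth mirror are open. Let $U$ be the connected component of this open set which contains the generic fiber of $R^{\log}$. Some equation of the complement of $U$ has finite $t$-adic order at $R^{\log}$. If $l$ exceeds this order, then the generic fiber of $R'$ lies in $U$ too.

So the mirror defined by $R'$ is smooth, and it lies in one connected smooth projective family with $(X,S)$. The Hodge numbers are constant in this family, and so is the numerical triviality of $K_X+S$. Thus $X$ is Fano, and then $K_X+S\sim0$. Now Propositions~\ref{proposition:log} and~\ref{proposition:A} give (i).

For (iii) we argue as in~\cite{Ha}. Note that $\Omega^0_f=\cO_Z(-D_Z)$ and $\Omega^n_f\cong\cO_Z$. So
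$$h^j(\cO_{Y_b})\leq f^{j,n}+f^{j+1,0}=h^{j,0}(X)+h^{j+1,n}(X).$$
For $n\geq3$ this shows that $Y_b$ is connected and $H^1(Y_b)=0$. Hence $R^{2n-3}w_*\CC$ has finite support. By the Leray spectral sequence, $H^{2n-2}(Y,Y_b)$ is then the space of sections of $R^{2n-2}w_*\CC$ with finite support. It has dimension $\kappa(Y,w)$. On the other hand, its dimension is
$$\sum_{p+q=2n-2}f^{p,q}=h^{n-2,0}(X)+h^{n-1,1}(X)+h^{n,2}(X)=h^{1,n-1}(X).\qedhere$$
\end{proof}

\begin{remark}
In~\cite{LP} a model is said to be of Fano type if $N^{n-|a|}\neq0$ and $N^{n-|a|+1}=0$ on $H^{n+a}(Y,Y_b)$. For the models in Theorem~\ref{theorem:main} the operator $N$ has the same Jordan form as the Lefschetz operator on $\bigoplus_{p-q=a}H^p(X,\Omega_X^q)$. So the second condition always holds. The first holds exactly for $a=0$, because $h^{a,0}(X)=0$ for $a>0$. It should therefore be imposed only for $a=0$.
\end{remark}

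\begin{remark}
The proof of Proposition~\ref{proposition:B} does not use that $D_Z$ is anticanonical. Any smooth projective compactification whose fiber at infinity is reduced with simple normal crossings will do.
\end{remark}

Smoothness of the mirror is a hypothesis of Theorem~\ref{theorem:main}, and we have not tried to verify it in examples. For surfaces the mirror family is known to be a smoothing~\cite{GHK}. In general part (i) gives an obstruction: if $H^\bullet(Y)$ is not Hodge--Tate, then no choice of $H$ and $\chi$ gives a smooth mirror. Our argument does not treat a singular mirror, even one with a crepant resolution, since the last step in the proof of Theorem~\ref{theorem:conormal} uses the regularity of $\Sym\cN$.

Finally, the ring $R^{\log}$ is expected to compute symplectic cohomology in degree zero~\cite{GS19}. If so, an equivalence between the Fukaya--Seidel category of $(Y,w)$ and $D^b(\operatorname{coh}X)$ should identify $X$ with the intrinsic mirror of $(Y,w)$. Once this identification is known, with $S$ smooth, Theorem~\ref{theorem:main}(i) derives Conjectures~\ref{conj:1} and~\ref{conj:2} from homological mirror symmetry.

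\end{document}
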